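\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathcal{E}}

\title{The ergodic theorem under swap invariance\\ of pairs and triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of integrable random variables is called $d$-swap-invariant
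if the first absolute moment of a linear combination of $d$ distinct
terms depends only on the coefficients. The almost sure ergodic theorem
is known for sequences having this property for all $d$. It is proved
here that $d=3$ suffices and that $d=2$ does not. For $d=2$ the means
converge in probability, the partial sums are almost surely
$o(n\log\log n)$, and the means converge almost surely under an entropy
condition on the tails, which follows from an $L\log\log L$ moment. The
growth rate, the entropy condition and the moment condition are all best
possible. The limit is identified without any assumption on the zeros of
the sequence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An integrable random vector $\xi$ in $\R^d$ defines the seminorm
$u\mapsto\E|\langle u,\xi\rangle|$. It is the support function of a
convex body, the \emph{centred zonoid} of $\xi$, see \cite{mos,mss}.
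Vectors with the same centred zonoid are \emph{zonoid equivalent}. This
relation is much coarser than equality in distribution. For instance, the
zonoid does not change if $\xi$ is multiplied by an independent positive
random variable with mean one.

Molchanov, Schmutz and Stucki \cite{mss} call a sequence
$\xi=(\xi_1,\xi_2,\ldots)$ \emph{swap-invariant} if the centred zonoid of
every finite subsequence is unaffected by permutations of its terms. Put
$S_n=\xi_1+\cdots+\xi_n$. Their main result (\cite{mss}, Theorem~17)
states that $S_n/n$ then converges almost surely, although the $\xi_i$
need not be identically distributed or uniformly integrable. They
describe the limit if $\xi_1\neq0$ a.s. Nagel \cite{nag} extended the
ergodic theorem to random measures and represented large classes of
swap-invariant sequences as an ergodic limit times a sequence that is
exchangeable under another measure. Non-negative swap-invariant sequences
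correspond to exchangeable max-stable sequences, whose structure was
determined by Mai \cite{mai}. In all these works the invariance is
assumed in every dimension.

If distributions are compared instead of zonoids, two dimensions are
enough. Etemadi \cite{ete} proved the strong law of large numbers for
pairwise independent, identically distributed, integrable random
variables. Etemadi and Kaminski \cite{ek} proved it for integrable
sequences in which all pairs $(\xi_i,\xi_j)$, $i\neq j$, have the same
distribution. This paper determines how many dimensions are needed for
zonoids.

\begin{definition}
A sequence of integrable random variables is
\emph{$d$-swap-invariant} if all vectors
$(\xi_{i_1},\ldots,\xi_{i_d})$ with distinct indices are zonoid
equivalent. For $d=2$ it is called \emph{pairwise swap-invariant}.
\end{definition}

The property becomes stronger as $d$ grows, and swap invariance means
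that it holds for all $d$. Pairwise swap invariance only requires that
$\E|u\xi_i+v\xi_j|$ be the same for all $i\neq j$, for each $u,v\in\R$.

Section~\ref{sec:emp} shows that the empirical distributions of a
pairwise swap-invariant sequence converge almost surely to a random
probability measure. Its mean $X$ is the limit in all subsequent results.

The ergodic theorem is proved in Section~\ref{sec:erg}. For every
pairwise swap-invariant sequence, $S_n/n\to X$ in probability and
$S_n=o(n\log\log n)$ a.s. The means converge almost surely if the
sequence is $3$-swap-invariant. They also do so if an entropy condition
holds, either for the ratio $\xi_2/\xi_1$ or for a random variable that
dominates all $\xi_i$ stochastically. The statement for triples can also
be obtained by combining the change of measure from \cite{mss} with
\cite{ek}. That argument spends one coordinate on the change of measure,
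and so it is not available for pairs. The proof given here uses Etemadi's
geometric subsequences \cite{ete}, with a truncation that treats each
dyadic level separately. The entropy sum is of the kind that appears in
the lemma of Stein and Weiss \cite{sw} on adding weak-type inequalities;
see \cite{dq} for its use, along with $L\log\log L$, in ergodic theory.
Section~\ref{sec:mean} gives a necessary and sufficient condition for
$L^1$-convergence in the swap-invariant case.

Section~\ref{sec:sharp} shows that the results for pairs cannot be
improved. \emph{Every} tail bound that violates the entropy condition
admits a pairwise swap-invariant sequence with $\limsup S_n/n=\infty$
a.s. Neither the moment $L\log\log L$ nor the rate $n\log\log n$ can be
lowered. The sequences constructed there are identically distributed, and
each of their pairs is zonoid equivalent to an independent pair. Hence
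Etemadi's theorem fails if pairwise independence is understood in the
sense of zonoids.

Logarithms are taken to base $2$, and $\log^+x=\max(\log x,0)$. The
trivial case $\E|\xi_1|=0$ is excluded throughout.

\section{Empirical distributions}
\label{sec:emp}

We rely on the following fact (\cite{mss}, Theorem~2). Zonoid equivalent
vectors in $\R^d$ give the same expectation to every measurable
$f:\R^d\to[0,\infty)$ satisfying $f(cx)=|c|f(x)$ for all $c\in\R$. By
monotone convergence applied to $\min(f(x),K\|x\|)$, the function $f$ may
also take infinite values outside the origin.

Let $\lambda(\mathrm{d}t)=t^{-2}\dd t$ on $\R\setminus\{0\}$, and define
\[
 \M=\lambda\otimes\P,\qquad Y_i(t,\omega)=t\xi_i(\omega).
\]
This is the symmetrised form of the intensity measure behind the LePage
series, cf.\ \cite{mss}, Section~3. If $g\geq0$ is a Borel function on
$\R^d$ with $g(0)=0$, then $f(x)=\int g(tx)\lambda(\mathrm{d}t)$
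satisfies $f(cx)=|c|f(x)$. Thus, for a $d$-swap-invariant sequence,
\begin{equation}
\label{eq:inv}
 \int g(Y_{i_1},\ldots,Y_{i_d})\dd\M
 \quad\text{is the same for all distinct } i_1,\ldots,i_d.
\end{equation}
For $d=1$ this integral equals $\E|\xi_1|\int g\dd\lambda$. In
particular, $Y_i$ is never $\M$-integrable, so that \eqref{eq:inv} does
not reduce the problem to the setting of \cite{ek}.

The next observation is familiar from the theory of exchangeable
sequences.

\begin{lemma}
\label{lem:hilbert}
Let $z_1,z_2,\ldots$ be elements of a real Hilbert space with
$\|z_i\|^2=\alpha$ and $\langle z_i,z_j\rangle=\alpha'\geq0$ for
$i\neq j$. Then $n^{-1}(z_1+\cdots+z_n)$ converges to some $z$, and
\[
 \Bigl\|\frac1n\sum_{i\in I}z_i-z\Bigr\|^2\leq\frac{\alpha}{n}
\]
for each set $I$ of $n$ indices.
\end{lemma}

\begin{proof}
If $\sum u_i=0$, then $\|\sum u_iz_i\|^2=(\alpha-\alpha')\sum u_i^2$. For
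$I\subset\{1,\ldots,N\}$ this gives
\[
 \Bigl\|\frac1n\sum_{i\in I}z_i-\frac1N\sum_{i=1}^Nz_i\Bigr\|^2
 =(\alpha-\alpha')\Bigl(\frac1n-\frac1N\Bigr).
\]
So the means form a Cauchy sequence, and the bound follows as
$N\to\infty$.
\end{proof}

\begin{proposition}
\label{prop:emp}
Let $\xi$ be pairwise swap-invariant. Almost surely, the measures
$\mu_n=n^{-1}(\delta_{\xi_1}+\cdots+\delta_{\xi_n})$ converge weakly to a
random probability measure $\mu$, and
$\E\int|x|\,\mu(\mathrm{d}x)\leq\E|\xi_1|$.
\end{proposition}

\begin{proof}
By \eqref{eq:inv}, Lemma~\ref{lem:hilbert} applies to
$z_i=\one_{\{Y_i>1\}}$ in $L^2(\M)$. The squared distances between the
means and their limit are summable along $n=l^2$, so the means converge
$\M$-a.e.\ along this subsequence. Since $0\leq z_i\leq1$, they converge
$\M$-a.e.\ along all $n$. By Fubini's theorem, for almost every $\omega$
both $\mu_n((y,\infty))$ and $\mu_n((-\infty,-y))$ converge for Lebesgue
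almost all $y>0$. Hence $\mu_n$ converges vaguely to a measure $\mu$.

Fatou's lemma shows that $V=\liminf\int|x|\,\mu_n(\mathrm{d}x)$ satisfies
$\E V\leq\E|\xi_1|$. If $V<\infty$, a subsequence of $\{\mu_n\}$ is
tight. Then $\mu$ has total mass one, the convergence is weak, and
$\int|x|\,\mu(\mathrm{d}x)\leq V$.
\end{proof}

From now on, $X$ denotes the integrable random variable
\begin{equation}
\label{eq:X}
 X=\int x\,\mu(\mathrm{d}x).
\end{equation}

Let $h\geq0$ be a bounded function in $L^2(\lambda)$ with $h(0)=0$ and
with finitely many discontinuities, none of them at the origin. Put
\[
 \bar h(t,\omega)=\int h(tx)\,\mu(\omega,\mathrm{d}x).
\]
For fixed $\omega$ and all but countably many $t$, the function
$x\mapsto h(tx)$ is continuous $\mu$-a.e. Therefore the means of $h(Y_i)$
converge to $\bar h$ $\M$-a.e., and so $\bar h$ is also their limit in
$L^2(\M)$. Lemma~\ref{lem:hilbert} yields, for all $r\geq0$,
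\begin{equation}
\label{eq:var}
 \int\Bigl(\frac1n\sum_{i=r+1}^{r+n}h(Y_i)-\bar h\Bigr)^2\dd\M
 \leq\frac{\E|\xi_1|}{n}\int h^2\dd\lambda.
\end{equation}

\section{Ergodic theorem and the entropy condition}
\label{sec:erg}

Let $\psi(x)=x\log^+(1/x)$ with $\psi(0)=0$. For an integrable random
variable $\eta$ define
\[
 p_k(\eta)=\E|\eta|\one_{\{2^k\leq|\eta|<2^{k+1}\}},\quad k\geq0,
 \qquad H(\eta)=\sum_{k\geq0}\psi(p_k(\eta)).
\]
We call $H(\eta)$ the \emph{dyadic entropy} of $\eta$. A random variable
$\eta'$ is said to be \emph{dominated} by $\eta$ if
$\P(|\eta'|\geq x)\leq\P(|\eta|\geq x)$ for all $x>0$.

Denote by $\sE$ the family of non-negative sequences $(x_k)$ with
$\sum(x_k+\psi(x_k))<\infty$. The function $\psi$ is bounded and
countably subadditive, and
\begin{equation}
\label{eq:psi}
 \psi(ux)\leq u\psi(x)+x\psi(u),\qquad \psi(x)\leq2\sqrt{x},
 \qquad u,x\geq0.
\end{equation}
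Hence $\sE$ is closed under addition and under multiplication by bounded
non-negative sequences.

\begin{lemma}
\label{lem:entropy}
For an integrable $\eta$, put
\[
 q_k(\eta)=2^k\P(2^k\leq|\eta|<2^{k+1}),\qquad
 \bar q_k(\eta)=2^k\P(|\eta|\geq2^k).
\]
The conditions $H(\eta)<\infty$, $(q_k(\eta))\in\sE$ and
$(\bar q_k(\eta))\in\sE$ are equivalent. They hold if
$\E|\eta|\log\log(4+|\eta|)<\infty$.
\end{lemma}

\begin{proof}
We have $q_k\leq p_k\leq2\bar q_k$ and
$\bar q_k=\sum_{l\geq0}2^{-l}q_{k+l}$. By subadditivity and
\eqref{eq:psi},
\[
 \sum_k\psi(\bar q_k)\leq
 \sum_{l\geq0}2^{-l}\Bigl(\sum_k\psi(q_k)+l\sum_kq_k\Bigr),
\]
which proves the equivalence. The moment condition implies
$\sum p_k\log(k+2)<\infty$. Comparing $p_k$ with $(k+2)^{-3}$, we find
that $\psi(p_k)\leq3p_k\log(k+2)+2(k+2)^{-3/2}$.
\end{proof}

As in \cite{mss}, let $\P^1$ be the probability measure with density
$|\xi_1|/\E|\xi_1|$. The ratio $\xi_2/\xi_1$ is $\P^1$-integrable, and
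its distribution under $\P^1$ is determined by the centred zonoid of
$(\xi_1,\xi_2)$.

\begin{theorem}
\label{thm:main}
Let $\xi$ be pairwise swap-invariant, and let $X$ be given by
\eqref{eq:X}. Then
\[
 \frac{S_n}{n}\to X\quad\text{in probability},\qquad
 \frac{S_n}{n\log\log n}\to0\quad\text{a.s.}
\]
Moreover, $S_n/n\to X$ almost surely under each of the following
conditions:
\begin{itemize}
\item[(a)] $\xi$ is $3$-swap-invariant;
\item[(b)] $\xi_2/\xi_1$ has finite dyadic entropy under $\P^1$;
\item[(c)] all $\xi_i$ are dominated by an integrable $\eta$ with
$H(\eta)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\textsl{Step 1: localisation.} Fix $r\geq1$ and put $\zeta=\xi_r$. Only
when proving the statement under (c), put instead $r=0$ and $\zeta=1$.
There is a summable sequence $(p_k)$ such that
\[
 \E|\xi_i|\one_{\{2^k|\zeta|\leq|\xi_i|<2^{k+1}|\zeta|\}}\leq p_k,
 \qquad i>r,\ k\geq0.
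\]
Indeed, for $\zeta=\xi_r$ the left-hand side does not depend on $i$ and
$r$. It equals $\E|\xi_1|$ times $p_k(\xi_2/\xi_1)$ computed under
$\P^1$, and we take this number as $p_k$. For $\zeta=1$ we take
$p_k=2\bar q_k(\eta)$. By Lemma~\ref{lem:entropy}, $(p_k)\in\sE$ in cases
(b) and (c).

The set $B=\{(t,\omega):1\leq|t\zeta(\omega)|<2\}$ has finite measure
$\M(B)=\E|\zeta|$. Define the levels $J_0=(-2,2)$ and
$J_k=\{x:2^k\leq|x|<2^{k+1}\}$, $k\geq1$. On $B\cap\{Y_i\in J_k\}$ with
$k\geq1$, the ratio $|\xi_i/\zeta|$ lies between $2^{k-1}$ and $2^{k+1}$.
The integral of $|t|$ with respect to $\lambda$ over a non-empty section
of $B$ equals $2\ln2<2$. Therefore
\begin{equation}
\label{eq:ck}
 \int_B|Y_i|\one_{\{Y_i\in J_k\}}\dd\M\leq c_k:=2(p_{k-1}+p_k),
 \qquad i>r,\ k\geq1.
\end{equation}
The sequence $(c_k)$ is summable, and it belongs to $\sE$ in cases (b)
and (c).

\textsl{Step 2: truncation.} For $k\geq1$, put $\ell_k=0$ in case (a),
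and otherwise
\[
 \ell_k=\log^+\frac{1}{c_k+k^{-2}}.
\]
In both cases $\ell_k\leq2\log k$ and $c_k\ell_k\leq\psi(c_k)$. Define
\[
 h_m(x)=x_+\Bigl(\one_{J_0}(x)+\sum_{k\geq1:\ k+\ell_k<m}\one_{J_k}(x)\Bigr),
 \qquad m\geq0,
\]
so that level $k$ is admitted with the delay $\ell_k$. These functions
satisfy the assumptions made for \eqref{eq:var}, and $h_m(x)\uparrow x_+$.
We claim that
\begin{equation}
\label{eq:vm}
 \int_B\Bigl(\frac1n\sum_{i=r+1}^{r+n}h_m(Y_i)-\bar h_m\Bigr)^2\dd\M
 \leq\frac{v_m}{n},\qquad\text{where }\sum_m2^{-m}v_m<\infty.
\end{equation}

In case (a), apply \eqref{eq:inv} to the triples $(Y_r,Y_i,Y_j)$. It
shows that the functions $\one_Bh_m(Y_i)$, $i>r$, satisfy the assumptions
of Lemma~\ref{lem:hilbert}. Their means converge to $\one_B\bar h_m$. By
\eqref{eq:ck}, their squared norm is at most
\[
 v_m=4\M(B)+\sum_{1\leq k<m}2^{k+1}c_k,
\]
and $\sum2^{-m}v_m=8\M(B)+2\sum c_k<\infty$.

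In the other cases, use \eqref{eq:var} with
\[
 v_m=\E|\xi_1|\int h_m^2\dd\lambda
 =\E|\xi_1|\Bigl(2+\sum_{k\geq1:\ k+\ell_k<m}2^k\Bigr).
\]
The claim follows from
\[
 \sum_{k\geq1}\ \sum_{m>k+\ell_k}2^{k-m}\leq2\sum_{k\geq1}2^{-\ell_k}
 \leq2\sum_{k\geq1}(c_k+k^{-2})<\infty.
\]

\textsl{Step 3: the truncated sums.} Let $m(n)=\lfloor\log n\rfloor$ and
\[
 T_n=\sum_{i=r+1}^{r+n}h_{m(n)}(Y_i),\qquad
 Z(t,\omega)=\int(tx)_+\,\mu(\omega,\mathrm{d}x).
\]
Then $\bar h_m\uparrow Z<\infty$ $\M$-a.e. Fix $\kappa>1$ and put
$n_l=\lceil\kappa^l\rceil$. The number of $l$ with a given value of
$m(n_l)$ is bounded, so $\sum_lv_{m(n_l)}/n_l<\infty$. By \eqref{eq:vm},
$T_{n_l}/n_l\to Z$ a.e.\ on $B$. Since $T_n$ is non-decreasing in $n$,
all limit points of $T_n/n$ lie in $[Z/\kappa,\kappa Z]$. Letting
$\kappa\downarrow1$ along a sequence gives
\begin{equation}
\label{eq:T}
 T_n/n\to Z\qquad\M\text{-a.e. on }B.
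\end{equation}

\textsl{Step 4: the remainder.} Let $R_n=\sum_{i=r+1}^{r+n}(Y_i)_+-T_n$.
If $m(n)=m\geq1$, then $0\leq R_n\leq U_m+V_m$, where
\[
 U_m=\sum_{i=r+1}^{r+2^{m+1}}|Y_i|\one_{\{|Y_i|\geq2^m\}},\qquad
 V_m=\sum_{i=r+1}^{r+2^{m+1}}\ \sum_{k\geq1:\ k<m\leq k+\ell_k}
 |Y_i|\one_{\{Y_i\in J_k\}}.
\]
By \eqref{eq:ck},
\[
 \sum_{m\geq1}\M(B\cap\{U_m\neq0\})
 \leq\sum_{m\geq1}2^{m+1}\sum_{k\geq m}2^{-k}c_k\leq4\sum_kc_k<\infty.
\]
Thus, a.e.\ on $B$, we have $U_m=0$ for all large $m$. Furthermore,
\[
 \int_B2^{-m}V_m\dd\M\leq2e_m,\qquad
 e_m=\sum_{k\geq1:\ k<m\leq k+\ell_k}c_k.
\]
Only indices $k\geq m-2\log m$ contribute to $e_m$. Hence $e_m\to0$, and
$R_n/n\to0$ in measure on $B$.

Each $k$ contributes to at most $\ell_k$ of the numbers $e_m$. Therefore
\[
 \sum_{m\geq2}\frac{e_m}{\log m}\leq\sum_k\frac{c_k\ell_k}{\log(k+1)}
 \leq2\sum_kc_k<\infty,
\]
and $R_n=o(n\log\log n)$ a.e.\ on $B$. Similarly,
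$\sum e_m\leq\sum c_k\ell_k$. The last sum vanishes in case (a), and it
is at most $\sum\psi(c_k)<\infty$ in cases (b) and (c). In these three
cases $R_n/n\to0$ a.e.\ on $B$.

\textsl{Step 5: return to $\P$.} If $\zeta(\omega)\neq0$, the section of
$B$ at $\omega$ contains an interval of positive $t$ and an interval of
negative $t$. On the first $(Y_i)_+=|t|(\xi_i)_+$, and on the second
$(Y_i)_+=|t|(\xi_i)_-$. By Fubini's theorem, convergence of
$(T_n+R_n)/n$ to $Z$ a.e.\ on $B$, along all $n$ or along a subsequence,
implies that
\[
 \frac1n\sum_{i=r+1}^{r+n}(\xi_i)_\pm\to\int x_\pm\,\mu(\mathrm{d}x)
 \qquad\text{a.s. on }\{\zeta\neq0\}
\]
along the same sequence. The bound $o(n\log\log n)$ is transferred in the
same way, and convergence in measure is transferred by the subsequence
criterion. The first $r$ terms do not matter. So \eqref{eq:T} and Step~4
prove all assertions on $\{\zeta\neq0\}$.

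In case (c) this is the whole space. Otherwise the assertions hold on
each of the countably many events $\{\xi_r\neq0\}$, and hence on their
union. Outside the union, $S_n=0$ and $\mu=\delta_0$.
\end{proof}

Lemma~\ref{lem:entropy} turns (b) and (c) into moment conditions.

\begin{corollary}
\label{cor:loglog}
A pairwise swap-invariant sequence satisfies $S_n/n\to X$ a.s.\ if
\[
 \E|\xi_2|\log\log\bigl(4+|\xi_2/\xi_1|\bigr)\one_{\{\xi_1\neq0\}}<\infty.
\]
The same holds if the $\xi_i$ are identically distributed and
$\E|\xi_1|\log\log(4+|\xi_1|)<\infty$.
\end{corollary}

\begin{example}
Condition (a) is strictly weaker than swap invariance. Let
$\eps_1,\eps_2,\ldots$ be independent symmetric signs, and let $\xi$
enumerate the products of an odd number of distinct $\eps_i$. Any three
of these products are independent, so $\xi$ is $3$-swap-invariant. It is
not $4$-swap-invariant, since
$\E|\eps_1+\eps_2+\eps_3+\eps_1\eps_2\eps_3|=1$ and
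$\E|\eps_1+\eps_2+\eps_3+\eps_4|=3/2$.
\end{example}

\section{Convergence in mean}
\label{sec:mean}

Theorem~19 of \cite{mss} gives two sufficient conditions for the
$L^1$-convergence of the means of a swap-invariant sequence: uniform
integrability, and the existence of an almost surely non-zero term. It
turns out that the only obstacle is an event on which exactly one term is
non-zero.

\begin{theorem}
\label{thm:L1}
If $\xi$ is pairwise swap-invariant and $\xi_r\neq0$ a.s.\ for some $r$,
then $S_n/n\to X$ in $L^1$. If $\xi$ is any swap-invariant sequence, then
\[
 \lim_{n\to\infty}\E\Bigl|\frac{S_n}{n}-X\Bigr|
 =b:=\E|\xi_1|\one_{\{\xi_2=\xi_3=\cdots=0\}}.
\]
\end{theorem}

\begin{proof}
For $i\neq r$, pairwise swap invariance gives
\[
 \E|\xi_i|\one_{\{|\xi_i|>K|\xi_r|>0\}}
 =\E|\xi_2|\one_{\{|\xi_2|>K|\xi_1|>0\}}\to0\qquad\text{as }K\to\infty.
\]
On the rest of $\{\xi_r\neq0\}$ we have $|\xi_i|\leq K|\xi_r|$. Thus the
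variables $\xi_i\one_{\{\xi_r\neq0\}}$, $i\geq1$, are uniformly
integrable. By Theorem~\ref{thm:main}, $S_n/n\to X$ in $L^1$ on each
event $\{\xi_r\neq0\}$. This proves the first statement.

Let $\xi$ be swap-invariant. The number
$b_r=\E|\xi_i|\one_{\{\xi_{j_1}=\cdots=\xi_{j_r}=0\}}$ is the same for
all distinct $i,j_1,\ldots,j_r$, and $b_r\downarrow b$. With
$N_r=\{\xi_1=\cdots=\xi_r=0\}$, the first part of the proof yields
\[
 \limsup_{n\to\infty}\E|S_n/n-X|\leq b_r+\E|X|\one_{N_r}.
\]
Since $X=0$ on $\bigcap N_r$, the right-hand side tends to $b$.
Conversely, let $D_i$ be the event that $\xi_i$ is the only non-zero
term. These events are disjoint, $X=0$ on each of them, and
$\E|\xi_i|\one_{D_i}=\lim b_r=b$. Hence $\E|S_n/n-X|\geq b$ for all $n$.
\end{proof}

For non-negative sequences, $b$ corresponds to the weight of the
independent component in the representation of exchangeable max-stable
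sequences in \cite{mai}.

\section{Sequences with divergent means}
\label{sec:sharp}

\subsection{Perturbation of an i.i.d.\ sequence}

Let $F$ be a probability measure on $\{0\}\cup\{2^k:k\geq0\}$ with finite
mean. Put $f_k=F(\{2^k\})$ and $q_k=2^kf_k$. We assume one of the
following conditions:
\begin{itemize}
\item[(A)] $F(\{0\})>0$, and $f_k>0$ for infinitely many $k$;
\item[(B)] $c(k+1)^{-2}\leq q_k\leq C(k+1)^{-1}$ for some $c,C>0$ and all
$k\geq0$.
\end{itemize}
Define
\[
 W_m=\{k:\ m/2\leq k\leq m,\ 0<q_k\leq8^{k-m}\},\qquad
 Q_m=\sum_{k\in W_m}q_k,\qquad \eps_m=\sup_{k\geq m/2}q_k^{1/3}.
\]
Then $\eps_m\to0$. Since $q_k\leq\eps_m4^{k-m}$ for $k\in W_m$,
\begin{equation}
\label{eq:budget}
 \sum_{k\in W_m}2^{m-k}q_k\leq2\eps_m.
\end{equation}
An index $k$ with $0<q_k\leq1$ belongs to $W_m$ if and only if
\begin{equation}
\label{eq:Lk}
 k\leq m\leq k+L_k,\qquad L_k=\min\Bigl(k,\frac13\log\frac{1}{q_k}\Bigr).
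\end{equation}
This holds for more than $L_k$ values of $m$, all of them at most $2k$.

The construction below makes large values cluster in dyadic blocks, which
creates positive correlation between them. A zonoid does not distinguish
the scale at which this correlation occurs. It can therefore be cancelled
by sampling small values without replacement.

\begin{proposition}
\label{prop:constr}
Assume \textup{(A)} or \textup{(B)}. Let $A_m>0$ satisfy
\[
 A_m\to\infty,\qquad A_m=O(\log m),\qquad A_m\eps_m\to0,\qquad
 \sum_m\frac{Q_m}{A_m}=\infty.
\]
Then there is a sequence $\xi$ such that each $\xi_i$ has distribution
$F$, the variables $\xi_1$ and $\xi_2$ are independent, all pairs
$(\xi_i,\xi_j)$, $i\neq j$, are zonoid equivalent to $(\xi_1,\xi_2)$,
and almost surely
\begin{equation}
\label{eq:io}
 S_{2^{m+1}-1}\geq2^{m-1}A_m\qquad\text{for infinitely many }m.
\end{equation}
\end{proposition}

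\begin{proof}
The vectors $(\xi_i)_{i\in I_m}$, where $I_m=\{2^m,\ldots,2^{m+1}-1\}$,
are taken to be independent for different $m$. In finitely many initial
blocks the variables are i.i.d.\ with distribution $F$. Fix a large $m$
and write $n=2^m$ and $A=A_m$.

\textsl{Definition of the block.} In case (A), let $\gamma=0$,
$\tau=1/2$, and let $y$ be the smallest positive atom of $F$. In case
(B), let
\[
 s=\lceil3\log m\rceil,\qquad \gamma=\tau=2^{-s},\qquad y=2^s.
\]
In both cases $\tau n$ is an integer and $\tau(1-\tau)y\geq1/4$. For
$x>0$, consider the signed measure $w_x=\delta_x-\delta_{\gamma x}$.

Let $\theta_k$, $k\in W_m$, be independent random variables with
\[
 \P(\theta_k=A)=\frac{q_k}{2A+q_k},\qquad
 \P(\theta_k=-q_k/2)=\frac{2A}{2A+q_k}.
\]
They have mean zero and variance $Aq_k/2$. Independently of them, let
$(\sigma_i)_{i\in I_m}$ be the indicator of a uniformly chosen subset of
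$I_m$ with $\tau n$ elements. Then $\E\sigma_i=\tau$, and the covariance
of $\sigma_i$ and $\sigma_j$ is $-\tau(1-\tau)/(n-1)$ for $i\neq j$.
Define $\beta\geq0$ by
\begin{equation}
\label{eq:beta}
 \beta^2\,\frac{\tau(1-\tau)}{n-1}\,y=\frac A2\sum_{k\in W_m}2^{-k}q_k.
\end{equation}
By \eqref{eq:budget}, $\beta^2\leq4A\eps_m$, which tends to zero. Put
\[
 G_i=F+\sum_{k\in W_m}2^{-k}\theta_kw_{2^k}+\beta(\sigma_i-\tau)w_y,
 \qquad i\in I_m.
\]

Each $G_i$ has total mass one. We check that it is non-negative if $m$ is
large. For $k\in W_m$, the term containing $\theta_k$ removes at most
$f_k/2$ from the atom at $2^k$, and at most $A2^{-k}$ from the atom at
$\gamma2^k$.

In case (A), we have $y<2^{m/2}$. The atom at $y$ loses at most $\beta$,
and the atom at zero loses at most $\beta+A\sum_{k\geq m/2}2^{-k}$. Both
bounds tend to zero.

In case (B), we have $s<m/2-s$, so the points $1$ and $y$ differ from all
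$2^k$ and $2^{k-s}$ with $k\in W_m$. An atom at $2^l$ with
$m/2-s\leq l\leq m$ loses at most $f_l/2$ through $\theta_l$. Through
$\theta_{l+s}$ it loses at most
\[
 A2^{-l-s}\leq Am^{-3}2^{-l}\leq f_l/2,
\]
because $q_l\geq c(m+1)^{-2}$. The atom at $1$ loses at most $\beta$, and
the atom at $y$ loses at most $\beta2^{-s}$. Finally,
$\beta^2=O(m^{-1/3}\log m)$ and $q_s\geq c(s+1)^{-2}$, so that
$\beta\leq\min(f_0,q_s)$ for large $m$.

Thus the $G_i$ are probability measures. The same estimates show that
\begin{equation}
\label{eq:spike}
 G_i(\{2^k\})\geq A2^{-k}\qquad\text{if }\theta_k=A.
\end{equation}
Given $\theta$ and $\sigma$, let $\xi_i$, $i\in I_m$, be independent with
distributions $G_i$.

\textsl{Zonoids of pairs.} Since $\E G_i=F$, each $\xi_i$ has
distribution $F$. Pairs from different blocks, in particular
$(\xi_1,\xi_2)$, have distribution $F\otimes F$. For distinct
$i,j\in I_m$, the distribution of $(\xi_i,\xi_j)$ is
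\[
 \E(G_i\otimes G_j)=F\otimes F
 +\frac A2\sum_{k\in W_m}4^{-k}q_k\,w_{2^k}\otimes w_{2^k}
 -\beta^2\frac{\tau(1-\tau)}{n-1}\,w_y\otimes w_y.
\]
For $f(x_1,x_2)=|u_1x_1+u_2x_2|$, homogeneity gives
\[
 \int f\dd(w_x\otimes w_x)=x\int f\dd(w_1\otimes w_1).
\]
By \eqref{eq:beta}, the contributions of the last two terms to
$\E f(\xi_i,\xi_j)$ cancel. Hence $(\xi_i,\xi_j)$ is zonoid equivalent to
$(\xi_1,\xi_2)$.

\textsl{Divergence.} We have $\P(\theta_k=A)\geq q_k/(3A)$. For large
$m$, the probability that $\theta_k=A$ for some $k\in W_m$ is therefore
at least
\[
 1-\exp\bigl(-Q_m/(3A)\bigr)\geq Q_m/(6A).
\]
Condition on $\sigma$ and on such a value of $\theta$, and choose $k$
with $\theta_k=A$. The number $N$ of indices $i\in I_m$ with $\xi_i=2^k$
is a sum of independent indicators. By \eqref{eq:spike}, its mean $a$
satisfies $a\geq A2^{m-k}\geq A\geq8$. Chebyshev's inequality gives
$N\geq a/2$ with conditional probability at least $1-4/a\geq1/2$.
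Consequently,
\[
 \P\Bigl(\sum_{i\in I_m}\xi_i\geq2^{m-1}A_m\Bigr)\geq\frac{Q_m}{12A_m}.
\]
These events are independent and all $\xi_i$ are non-negative, so the
Borel--Cantelli lemma yields \eqref{eq:io}.
\end{proof}

\subsection{Optimality of the conditions}

The next result is the converse to parts (b) and (c) of
Theorem~\ref{thm:main}. It makes no regularity assumption on the tail.

\begin{theorem}
\label{thm:iff}
For an integrable random variable $\eta$, the following statements are
equivalent:
\begin{itemize}
\item[(i)] $H(\eta)<\infty$.
\item[(ii)] The means converge a.s.\ for every pairwise swap-invariant
sequence such that $\xi_2/\xi_1$ under $\P^1$ is dominated by $\eta$.
\item[(iii)] The means converge a.s.\ for every pairwise swap-invariant
sequence whose terms are dominated by $\eta$.
\end{itemize}
If $H(\eta)=\infty$, then there is a pairwise swap-invariant sequence of
identically distributed non-negative random variables that satisfies both
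domination conditions and has $\limsup S_n/n=\infty$ a.s.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:entropy}, every random variable dominated by one of
finite dyadic entropy has finite dyadic entropy. So (i) implies (ii) and
(iii) by Theorem~\ref{thm:main}. It remains to prove the last statement.

Let $H(\eta)=\infty$. Put $f_k=\frac12\P(2^k\leq|\eta|<2^{k+1})$, and
assign the remaining mass of $F$ to zero. Then (A) holds, and a random
variable with distribution $F$ is dominated by $\eta$. By
Lemma~\ref{lem:entropy}, $\sum\psi(q_k)=\infty$. The indices with
$q_k<8^{-k}$ contribute a finite amount to this sum by \eqref{eq:psi}.
Hence \eqref{eq:Lk} implies $\sum Q_m=\infty$. The numbers
\[
 A_m=\min\bigl(1+Q_0+\cdots+Q_m,\ \log(m+2),\ \eps_m^{-1/2}\bigr)
\]
satisfy the assumptions of Proposition~\ref{prop:constr}, since
$\sum Q_m/(1+Q_0+\cdots+Q_m)=\infty$ by the Abel--Dini theorem. The
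resulting sequence has $\limsup S_n/n=\infty$ a.s. Under $\P^1$ we have
$\xi_1\geq1$, while $\xi_2$ still has distribution $F$ by independence.
Thus $\xi_2/\xi_1$ is dominated by $\eta$ under $\P^1$.
\end{proof}

The divergence is not caused by the atom at zero. Variables bounded from
below by one already show that Corollary~\ref{cor:loglog} and the growth
rate in Theorem~\ref{thm:main} are best possible.

\begin{theorem}
\label{thm:loglog}
In each of the following statements, $\xi$ can be chosen as a sequence of
identically distributed integrable random variables $\xi_i\geq1$, all of
whose pairs are zonoid equivalent to a pair of independent copies
of~$\xi_1$.
\begin{itemize}
\item[(i)] If $\varphi:[0,\infty)\to[0,\infty)$ is non-decreasing and
$\varphi(x)=o(\log\log x)$ as $x\to\infty$, then there is $\xi$ with
\[
 \E\xi_1\varphi(\xi_1)<\infty,\qquad \E\xi_2\varphi(\xi_2/\xi_1)<\infty,
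 \qquad \limsup_{n\to\infty}\frac{S_n}{n}=\infty\quad\text{a.s.}
\]
\item[(ii)] If $a_n>0$ and $a_n=o(\log\log n)$, then there is $\xi$ with
$\limsup S_n/(na_n)=\infty$ a.s.
\end{itemize}
\end{theorem}

\begin{proof}
We first choose numbers $u_k\geq1$ and a positive non-decreasing sequence
$A_m\to\infty$ with $u_kA_{2k}=o(\log k)$. For (i), take
$u_k=1+\varphi(2^k)=o(\log k)$ and let $A_m$ grow slowly enough. For
(ii), take $u_k=1$ and
\[
 A_m=\bigl(\bar a_m\log(m+2)\bigr)^{1/2},\qquad
 \bar a_m=1+\max_{n<2^{m+1}}a_n=o(\log m),
\]
so that also $A_m/\bar a_m\to\infty$.

Choose positive integers $K_l$, $l\geq1$, such that $K_{l+1}\geq2K_l$ and
$\log k\geq l^2u_kA_{2k}$ for all $k\geq K_l$. Define
\[
 q_k=\frac{c}{(k+1)^2}
 +\sum_{l\geq1}\frac{c}{l^2K_lu_k}\one_{\{K_l\leq k<2K_l\}},\qquad k\geq0,
\]
where $c$ is determined by $\sum2^{-k}q_k=1$. The corresponding measure
$F$ has no atom at zero, it satisfies (B) with $C=3c$, and
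$\sum q_ku_k<\infty$. Moreover, $A_m=o(\log m)$ and $\eps_m=O(m^{-1/3})$.
For all $k$ exceeding some $k_0$ we have $q_k\leq1$ and
$L_k\geq\frac14\log k$. By \eqref{eq:Lk},
\[
 \sum_m\frac{Q_m}{A_m}\geq\frac14\sum_{k>k_0}\frac{q_k\log k}{A_{2k}}=\infty,
\]
since each range $K_l\leq k<2K_l$ contributes at least $c$ to the last
sum. Thus Proposition~\ref{prop:constr} applies, and both divergence
statements follow from \eqref{eq:io}. In case (i), $\xi_1\geq1$ gives
\[
 \E\xi_2\varphi(\xi_2/\xi_1)\leq\E\xi_2\varphi(\xi_2)
 \leq\sum_kq_ku_k<\infty. \qedhere
\]
\end{proof}

\begin{example}
Let $F(\{2^k\})$ be proportional to $2^{-k}(k+2)^{-1}\log^{-2}(k+2)$,
$k\geq0$. Condition (B) holds, and $A_m=\log\log(m+4)$ satisfies the
assumptions of Proposition~\ref{prop:constr}. The resulting sequence has
the same marginal distributions and the same planar zonoids as an i.i.d.\
sequence with distribution $F$. Its means converge in $L^1$ by
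Theorem~\ref{thm:L1}, but
\[
 \limsup_{n\to\infty}\frac{S_n}{n\log\log\log n}>0\qquad\text{a.s.}
\]
By Theorem~\ref{thm:main}, this sequence is not $3$-swap-invariant.
\end{example}

\begin{remark}
Theorem~\ref{thm:iff} describes all tail bounds that guarantee almost
sure convergence. It does not make the entropy condition necessary for an
individual sequence, since an integrable i.i.d.\ sequence obeys the strong
law whatever its dyadic entropy.
\end{remark}

\end{document}
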